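# A threshold theorem for approximate quantum error correcting codes from conformal field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sang, Hsieh and Zou used perturbation theory and a scaling hypothesis to argue that a 1+1D conformal field theory (CFT) code has a decoding threshold when the scaling dimensions reached by the noise exceed $1/2$, and that it holds $\Omega(\log\log n)$ logical qubits. We prove a nonperturbative form of this criterion for codes generated by quasi-local entanglement renormalization in $d$ dimensions. We show that (i) if the minimal scaling dimension satisfies $\Delta>d/2$, then every sufficiently weak local noise is correctable, and (ii) the code protects $n^{1-d/(2\Delta)-o(1)}$ logical qudits, with an optimal exponent. We verify the hypotheses for regular scale-invariant MERA codes and for the exact low-energy subspace of a spin-1/2 chain at the $\mathrm{Spin}(N)_1$ critical point. This chain protects polynomially many qubits against depolarizing noise if and only if $N\ge5$.

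*Introduction.—* A many-body system can protect quantum information when its low-energy states look alike to local probes. In a topological phase they agree up to exponentially small corrections. At a critical point they agree only up to a power law, so it is unclear whether any information survives noise that strikes a finite fraction of the sites.

Sang, Hsieh and Zou [1] proposed an answer for 1+1D CFTs. A threshold should exist exactly when all nontrivial operators generated by the noise have dimension above $1/2$. Their derivation expands the coherent information at noise strength $p=o(1/n)$, and a scaling hypothesis carries the result to constant $p$. It gives $\Omega(\log\log n)$ logical qubits, with $\mathrm{polylog}(n)$ left as a possibility.

The other analytical results we know of either concern erasure of a region or again assume a scaling form. Kim and Kastoryano [2] proved that MERA codes correct such erasures with power-law error. Related bounds cover renormalization group (RG) codes [3], CFT codes [4] and chiral edge codes [5]. Extensive dephasing was studied numerically in [5] and under a scaling hypothesis in [6]. None of these works proves a threshold at constant noise strength.

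In this work we prove one. The theorem covers arbitrary local noise, including coherent and non-unital noise, and it determines the number of logical qubits up to $n^{o(1)}$. We apply it to a translation-invariant local Hamiltonian with no unproved assumption.

The condition $\Delta>d/2$ is a quantum analogue of the Kesten–Stigum condition, which Janson and Mossel showed to govern robust reconstruction on classical trees [7]. Our proof borrows level reduction from fault tolerance [8], and the duality between decoupling and recovery from [9,10].

*CFT code.—* We describe the code by an entanglement renormalization circuit [11]. Place $n=L^d$ qudits of dimension $\chi$ on a torus, and fix an integer $b\ge2$. *Level $m$* is the sublattice of spacing $b^m$. The *block* of a level-$m$ site $z$ is $z+[0,b^m)^d$.

Layer $m$ is a unitary $U_m$ on level $m-1$. The sites of level $m-1$ that are not in level $m$ are ancillas, and setting them to $|0\rangle$ defines an isometry $W_m$. Put $W_{m,m'}=W_{m+1}\cdots W_{m'}$. The code is the image of $W_{0,s}$ and has $k=n/b^{sd}$ logical qudits. We consider families of such codes, with all constants uniform in the family.

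A unitary has *range $\ell$* if conjugation by it or its inverse enlarges supports by at most $\ell$ spacings of the lattice it acts on. We require quasi-local layers.

**(Q)** For every $\ell$ and $m$ there is a unitary $U_m^{\ell}$ of range $\ell$ such that
$$\|U_m^\dagger OU_m-U_m^{\ell\dagger}OU_m^{\ell}\|\le |S|\,f(\ell)\,\|O\|$$
for all $O$ supported on a set $S$ and any auxiliary system. Here $f$ decays faster than every power.

A *local noise of strength $p$* is a circuit $\mathcal N$ of depth at most $r_0$ whose gates are channels on sets of diameter at most $r_0$. Each gate is within $p$ of the identity in diamond norm, and $r_0$ is a fixed constant. Dephasing, depolarization, amplitude damping and coherent rotations are examples. Flags can be discarded, so flagged noise and erasure are covered too.

*Error correcting condition.—* Let $F$ be the entanglement fidelity of encoding, noise and decoding, minimized over all inputs entangled with a reference $R$. The noise is *correctable* if some decoders achieve $F\to1$. This implies correctability in the sense of [1], and it passes to subcodes.

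Let $d_B(\rho,\sigma)^2=2-2\|\sqrt\rho\sqrt\sigma\|_1$ define the Bures distance. For an isometry and a set $A$ of its outputs, put
$$\beta(A)=\min_\sigma\max_\psi\, d_B(\rho_{AR},\,\sigma_A\otimes\rho_R),$$
where $\rho$ is the image of the input $\psi$. Write $\beta_{m,m'}$ for this quantity when the isometry is $W_{m,m'}$. In a CFT one expects a small region to have $\beta_{m,m+t}\sim b^{-t\Delta}$, where $\Delta$ is the minimal nonzero scaling dimension. We need this only in mean square over positions.

**(S)** For every $\varepsilon>0$ there is a constant $C$ such that
$$\sum_y\beta_{m,m+t}\big(B_y(\ell)\big)^2\le C\,\ell^{C}\,b^{\,t(d-2\Delta+\varepsilon)}$$
for all $\ell\ge1$ and $m+t\le s$. The sum runs over the level-$m$ sites in the block of any level-$(m+t)$ site, and $B_y(\ell)$ is the ball of $\ell$ level-$m$ spacings about $y$.

For the converse, $\Delta$ must be realized by some operator. We call $\Delta$ *attained* if the following holds whenever $k=n^{\alpha+o(1)}$ with $0<\alpha<1$. The block of each top site carries Hermitian operators $O_y$, supported within a fixed distance of $y$, such that $\sum_y\|O_y\|^2\le1$ and the spectrum of $W_{0,s}^\dagger(\sum_yO_y)W_{0,s}$ has width at least $b^{s(d/2-\Delta-o(1))}$.

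*Renormalization of the noise.—* Our main result is the following.

**Theorem 1.** *Assume (Q) and (S).*

*(a) If $\Delta>d/2$, there is $p_c>0$ such that every local noise of strength $p<p_c$ has a decoder with*
$$1-F\le k\,(n/k)^{1-2\Delta/d+o(1)},\tag{1}$$
*where $o(1)\to0$ as $n/k\to\infty$.*

*(b) If $\Delta$ is attained and $k=n^{\alpha+o(1)}$ with $\max\{0,1-d/(2\Delta)\}<\alpha<1$, then erasure and depolarizing noise are uncorrectable at every $p>0$.*

For $d=1$ and fixed $k$, the right side of (1) is $n^{1-2\Delta+o(1)}$. This is the exponent $\nu=1-2\Delta$ extrapolated in [1], now obtained at constant $p$.

The proof follows the error amplitude $\epsilon_m$ with which an operator at level $m$ can be represented on the noisy output. After decoding to level $m$, the remaining noise is a shallow circuit of weak gates. Its coherent part is known to the decoder and can be undone. Its incoherent part leaves orthogonal records at different positions, so these errors add in quadrature. Each of the $b^{dt}$ positions in a block contributes an amplitude $b^{-t\Delta}\epsilon_m$ at level $m+t$. Up to subexponential factors,
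$$\epsilon_{m+t}\lesssim b^{-t(\Delta-d/2)}\epsilon_m+b^{2dt}\epsilon_m^2 .$$
The appendix proves this inequality with all higher orders included.

*Example: MERA codes.—* Let every layer be the same finite-range unitary, invariant under translation by $b$. Choose $w$ so large that an operator on $B_y(w)$ ascends to the ball of radius $w$ about the parent of $y$. The $b^d$ positions of $y$ give ascending maps $\bar\Phi_a$ on Hermitian operators modulo the identity. Define $\Delta$, assumed finite, by
$$b^{d-2\Delta}=\text{spectral radius of }\textstyle\sum_a\bar\Phi_a\otimes\bar\Phi_a .$$
If the maps coincide, $\Delta$ is the usual minimal scaling dimension. Call the MERA *regular* if, for some $t_0$, the support of the reduced state on each $B_y(w)$ does not depend on the input $t_0$ layers above.

**Theorem 2.** *A regular MERA satisfies (Q) and (S), and $\Delta$ is attained.*

For any regular tensors, a single eigenvalue therefore decides whether polynomially many qudits can be protected.

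*Example: $\mathrm{Spin}(N)_1$ CFT code.—* Consider the periodic spin-1/2 chain
$$H_N=-\sum_{j=1}^n\big(Z_j+X_jZ_{j+1}\cdots Z_{j+N-1}X_{j+N}\big),$$
with $n=NL$ and $L$ a power of 3. This generalized cluster model realizes the $\mathrm{Spin}(N)_1$ CFT [12], and $N=1$ is the critical Ising chain. Its minimal scaling dimension is $\Delta_N=\min\{1,N/8\}$.

The Jordan–Wigner quasiparticles have energies $4\sin q$. Let $\mathcal C_\Lambda$ be spanned by the eigenstates, of either parity $P=\prod_jZ_j$, with no quasiparticle in $\Lambda<q<\pi-\Lambda$. This code contains every eigenstate less than $4\sin\Lambda$ above the ground state. It has $k=2\Lambda n/\pi+O(1)$ logical qubits.

**Theorem 3.** *Let $\alpha_N=1-1/(2\Delta_N)$.*

*(a) For $N\ge5$, the code $\mathcal C_\Lambda$ obeys (1), with $d=1$ and $\Delta=\Delta_N$, for every local noise below a positive threshold.*

*(b) For any $N$, if $k=n^{\alpha+o(1)}$ with $\max\{0,\alpha_N\}<\alpha<1$, then depolarizing noise is uncorrectable at every $p>0$. The same holds for $X$ dephasing if $N\le8$ and for $Z$ dephasing if $N\ge8$, even when flagged.*

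*(c) For any $N\ge1$, the bound (1) holds with $d=\Delta=1$ for every sufficiently weak local noise whose Kraus operators commute with $P$.*

*Dimension of logical subspace.—* The right side of (1) vanishes when $k=n^\alpha$ with $\alpha<1-d/(2\Delta)$, and Theorem 1(b) excludes every larger exponent. For $H_N$ under depolarizing noise the optimal exponents are as follows.

| $N$ | $\le4$ | $5$ | $6$ | $7$ | $\ge8$ |
|---|---|---|---|---|---|
| optimal $\alpha$ | $0$ | $1/5$ | $1/3$ | $3/7$ | $1/2$ |

*Discussion.—* The chain $H_5$ has six-spin interactions, and its low-energy subspace has a threshold against every local noise. Reference [1] anticipated that one-dimensional CFT codes of this kind might exist.

Our results have four limits.

- We have not verified (Q) and (S) for critical Hamiltonians other than $H_N$.
- The criterion of [1] also covers noise that generates only part of the operator algebra. We obtain this refinement only for parity-preserving noise on $H_N$. In particular, $Y$ dephasing of the Ising chain is not covered.
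- The converse concerns polynomially large codes. It says nothing about codes of bounded dimension when $\Delta\le d/2$.
- The decoder is noiseless and may depend on the channel. We do not estimate its efficiency or the value of $p_c$.

## Appendix A: Decoupling and truncation

An *error on $A$* is a linear map $\mathcal H_A\to\mathcal H_A\otimes\mathcal H_{\rm aux}$, extended by the identity. Let $\|K\|_\circ$ be the distance from $K$ to the maps $1\otimes|\xi\rangle$. An *observable* is a Hermitian operator of norm at most 1. The next lemma is a version of results in [9,10].

**Lemma 1.** *Let $W$ be an isometry and $\beta=\beta(A)$.*

*(i) Every input observable $O$ has an output observable $O^A$, trivial on $A$, with $\|O^AW-WO\|\le2\beta$.*

*(ii) $\|W^\dagger KW\|_\circ\le2\beta\|K\|$ for every error $K$ on $A$.*

*(iii) Suppose $W=U|0\rangle$, where $U$ has range $R$, and $O$ acts on a site $x$. Then $O^A$ can be chosen within distance $3R+\operatorname{diam}A$ of $x$.*

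*Proof.* Let $W_0=1\otimes|\Omega\rangle$, where $\Omega$ purifies the optimal $\sigma_A$. By Uhlmann's theorem, every input state $\rho$ has a contraction $T$ on the complement of $A$ with $\operatorname{Re}\operatorname{Tr}(\rho W_0^\dagger TW)\ge1-\beta^2/2$. By the minimax theorem one $T$ works for all $\rho$. Hence
$$\|TW-W_0\|\le\beta,\qquad\|W-T^\dagger W_0\|\le\beta .$$
Taking $O^A=T^\dagger OT$ gives (i). Since $T$ commutes with $K$, the map $W^\dagger KW$ is within $2\beta\|K\|$ of $W_0^\dagger KW_0$. This gives (ii).

For (iii), take $UOU^\dagger$ if $x$ is farther than $R$ from $A$. Otherwise the algebra $U^\dagger\mathcal B(\mathcal H_A)U$ is supported in the ball of radius $2R+\operatorname{diam}A$ about $x$. Let $O'$ be the expectation of $U^\dagger O^AU$ in the state $|0\rangle$ of all registers outside this ball. Then $O'$ commutes with that algebra, and $\|O'|0\rangle-|0\rangle O\|\le2\beta$. Use $UO'U^\dagger$. ∎

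Call a quantity *negligible* if it is $O(b^{-jm})$ for every $j$. Choose a nondecreasing sequence $\ell_m=b^{o(m)}$ with $f(\ell_m)$ negligible. To *truncate* the first $m$ layers is to replace them by their approximants of range $\ell=\ell_m$.

Telescoping from the bottom layer shows that truncation changes $W^\dagger OW$ negligibly for any contraction $O$ on a ball of radius $b^{O(m)}$. For an arbitrary contraction the change is at most $mnf(\ell)$. The quantities $\beta$ and $\|\tilde OW-WO\|^2$ are determined by such expressions, so for these supports they also change negligibly.

After truncation, layers $1,\dots,j$ together have range at most $\ell b^j$ in physical units. All powers of $\ell$ are $b^{o(m)}$.

## Appendix B: Proof of the threshold

Dilate the noise to an isometry $V=U_E|0\rangle_E$, where $U_E$ has bounded range. Put $V_m=VW_{0,m}$ and
$$\epsilon_m=\max_{x,O}\min_{\tilde O}\|\tilde OV_m-V_mO\| .$$
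Here $O$ is an observable on a level-$m$ site $x$, and $\tilde O$ is an observable on the output qudits within $C_1\ell_mb^m$ of $x$. The constant $C_1$ is fixed below.

Let $\kappa=\Delta-d/2$. Fix $0<\theta<1/2$, and for large $m'\le s$ put $t=\lceil\theta m'\rceil$ and $m=m'-t$. We prove
$$\epsilon_{m'}\le b^{o(m)}\big(b^{-\kappa t}\epsilon_m+b^{2dt}\epsilon_m^2\big)+\text{negligible}.\tag{2}$$
It suffices to work with the first $m'$ layers truncated at $\ell=\ell_{m'}$. Then $V_m=U|0\rangle$, where $U=U_EU_1\cdots U_m$ has range at most $2\ell b^m$.

### Reduction to weak gates

Let $\Gamma$ be a set of $J$ level-$m$ sites. Give each $y\in\Gamma$ a fresh register $y'$. The swap of $y$ and $y'$ is $S_y=\sum_aO_a\otimes O_a$, where $\{O_a\}$ is an orthonormal Hermitian operator basis. Define
$$T_y=\operatorname{sgn}\sum_a\tilde O_a\otimes O_a,\qquad \operatorname{sgn}0=1 .$$
Apply the inequality $|\operatorname{sgn}\lambda\mp1|\le2|\lambda\mp1|$ on the two eigenspaces of $S_y$. It gives
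$$\|T_yV_m-V_mS_y\|\le\eta,\qquad\eta=4\chi^2\epsilon_m+\text{negligible}.$$
So $G_y^0=U^\dagger T_yUS_y$ is a unitary supported within $O(\ell)$ level-$m$ spacings of $y$. It is $\eta$-close to the identity whenever the ancillas and the environment are in $|0\rangle$.

Color $\Gamma$ with $\mathrm{poly}(\ell)$ colors so that gates of one color are disjoint. Order the sites $y_1,\dots,y_J$ by color, and put $T=T_{y_J}\cdots T_{y_1}$. Commute all the swaps in $U^\dagger TU$ to the right.

The level-$m$ input then occupies $y'$ for $y\in\Gamma$, and $y$ otherwise. Call these registers the *data* and all others the *bath*. We obtain
$$TV_m|0'\rangle=U\mathcal G,\qquad\mathcal G=G_J\cdots G_1|0\rangle_{\rm bath},\qquad\|(G_i-1)|0\rangle\|\le\eta.\tag{3}$$
Here $G_i$ is $G^0_{y_i}$ conjugated by the later swaps. The circuit has depth $\mathrm{poly}(\ell)$, and $U$ does not act on the fresh registers.

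Let $h_i$ be the anti-Hermitian part of $\langle0|G_i|0\rangle$. Unitarity gives
$$\|h_i\|\le\eta,\qquad\langle0|G_i|0\rangle=1+h_i+O(\eta^2).\tag{4}$$

Now telescope: $\mathcal G-|0\rangle=\sum_iG_J\cdots G_{i+1}(G_i-1)|0\rangle$. Write $G_J\cdots G_{i+1}=E_iE_i'$, where $E_i$ collects the gates in the forward light cone of $G_i$. This cone has radius at most $\rho=\mathrm{poly}(\ell)$ level-$m$ spacings, independently of $\Gamma$.

The gates in $E_i'$ are disjoint from $G_i$, so $\|(G_i-1)(E_i'-1)|0\rangle\|\le J\eta^2$. Also $\|(E_i^\dagger-1)|0\rangle\|\le J\eta$. With (4), these estimates give
$$\mathcal G=|0\rangle\Big(1+\sum_ih_i\Big)+\sum_iK_i+O(J^2\eta^2),\tag{5}$$
where
$$K_i=(1-|0\rangle\langle0|)E_i(G_i-1)|0\rangle .$$
Each $K_i$ is an error of norm at most $\eta$ on $B_{y_i}(\rho)$. It leaves the bath orthogonal to $|0\rangle$ inside this ball and equal to $|0\rangle$ outside.

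### A logical operator that tolerates one error

Let $O$ be an observable on a level-$m'$ site $x$, and write $W=W_{m,m'}$.

**Lemma 2.** *There is a level-$m$ observable $\hat O$ with $\hat OW=WO$, supported within physical distance $C\ell b^{m'}+4t\rho b^m$ of $x$, with the following property. Here $C$ is an absolute constant. For any errors $K_y$ of norm at most 1 on the balls $B_y(\rho)$, with $y$ ranging over $\mathrm{poly}(\ell)$ level-$m'$ blocks,*
$$\sum_y\|\hat OK_yW-K_yWO\|^2\le b^{-2\kappa t+o(m)} .$$

*Proof.* When it is pulled back to level $j$, an error has physical radius at most $\rho_j=\rho b^m+\ell b^j$.

We construct observables $\hat O_j$ on level $j$, starting from $\hat O_{m'}=O$. Given $\hat O_j$, enumerate the ancillas of layer $j$ within $2\rho_j$ of its support. Let $\Pi_j$ project onto all of them being in $|0\rangle$. Let $Q_{j,z}$ project onto $z$ being the first one that is not.

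Lemma 1, applied to $W_{j,m'}$, gives a representative $O_{j,z}$ of $O$ that is trivial within $2\rho_j$ of $z$. Set
$$\hat O_{j-1}=U_j\Big(\Pi_j\hat O_j+\sum_zQ_{j,z}O_{j,z}\Big)U_j^\dagger,\qquad\hat O=\hat O_m .$$
These are observables, and $\hat O_jW_{j,m'}=W_{j,m'}O$. By Lemma 1(iii), the support radius of $\hat O$ is at most $3\ell b^{m'}+\sum_j(4\rho_j+\ell b^{j-1})$, as claimed.

Put $\delta_j(K)=\|\hat O_jKW_{j,m'}-KW_{j,m'}O\|$. Let $K$ be the error $K_y$ pulled back to level $j-1$, and let $\tilde K=U_j^\dagger KW_j$. We bound separately the two parts of $\delta_{j-1}(K)$.

- *The $\Pi_j$ part.* It vanishes if the support of $\tilde K$ misses that of $\hat O_j$. Otherwise $\Pi_j$ tests every ancilla that $\tilde K$ can excite, and this part has norm $\delta_j(W_j^\dagger KW_j)$.
- *The $Q_{j,z}$ parts.* They vanish unless $z$ lies in the support of $\tilde K$, which allows $\mathrm{poly}(\ell)$ values of $z$. For these, $O_{j,z}$ commutes with $\tilde K$, and $\|Q_{j,z}\tilde K\|\le\|K\|_\circ$.

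Write $\beta(y)$ for $\beta$ of a ball of $\mathrm{poly}(\ell)$ spacings about $y$, and write $y_j$ for the level-$j$ ancestor of $y$. We have shown that
$$\delta_{j-1}(K)\le\delta_j(W_j^\dagger KW_j)+\mathrm{poly}(\ell)\,\|K\|_\circ\,\beta_{j,m'}(y_j).$$
At the top, $\delta_{m'}(K)\le2\|K\|_\circ$. Iterating and using Lemma 1(ii),
$$\delta_m(K_y)\le4\beta_{m,m'}(y)+\mathrm{poly}(\ell)\sum_{j=m+1}^{m'}\beta_{m,j-1}(y)\,\beta_{j,m'}(y_j).$$
Square this and sum over $y$. For each $j$, apply (S) first within each level-$j$ block and then to the sum over $y_j$. Each of the $t+1$ terms contributes $b^{t(d-2\Delta)+o(m)}$. ∎

### The recursion

Let $\Gamma$ be the support of $\hat O$ enlarged by $2\rho$ level-$m$ spacings. Then $J\le b^{dt+o(m)}$. We may assume $J\eta\le1$, since otherwise (2) is trivial.

Let $h$ be the sum of those $h_i$ whose ball $B_{y_i}(\rho)$ meets the support of $\hat O$. Both $h$ and $\hat O$ act only on fresh registers. Define
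$$O'=e^h\hat Oe^{-h},\qquad\tilde O=\langle0'|T^\dagger O'T|0'\rangle .$$
Then $\tilde O$ is an observable on the output. Since $t\,\mathrm{poly}(\ell)\ll b^t$, it lies within $C_1\ell b^{m'}$ of $x$ if we choose $C_1=C+1$. By (3),
$$\|\tilde OV_{m'}-V_{m'}O\|\le\|O'\mathcal GW-\mathcal GWO\| .$$

Insert (5). The zeroth-order term vanishes. The coherent first-order terms add up to $[h,\hat O]W+[\hat O,\sum_ih_i]W=0$. What remains is
$$\sum_i(\hat OK_iW-K_iWO)+O(J^2\eta^2).$$
Summands with disjoint balls have orthogonal ranges, because they excite different parts of the bath. Each ball meets only $\mathrm{poly}(\ell)$ others. By Lemma 2 the sum therefore has norm at most $\eta\,b^{-\kappa t+o(m)}$. This proves (2).

Choose $\theta$ with $(2d+\kappa)\theta<\kappa(1-\theta)/2$. If $\epsilon_m\le b^{-\kappa m/2}$ and $m'$ exceeds a constant $m_0$, then (2) gives
$$\epsilon_{m'}\le b^{-\kappa t+o(m)}\epsilon_m+\text{negligible}\le b^{-\kappa m'/2}.\tag{6}$$

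To start the induction, take $m_0$ large and $m_0/4\le m\le m_0$. Let $\tilde O$ be $O$ conjugated by the truncated circuit. Its support is bounded in terms of $m_0$, so $\mathcal N^\dagger$ changes $\tilde O$ and $\tilde O^2$ by $O(p)$. Hence $\|\tilde OV-V\tilde O\|=O(\sqrt p)$.

Thus $\epsilon_m\le b^{-\kappa m/2}$ on this range once $p$ is below a constant $p_c$. So (6) holds for all $m'>m_0$. Iterating its first inequality gives
$$\epsilon_s\le b^{-\kappa s+o(s)}.\tag{7}$$

### The decoder

Apply (3) with $m=s$, $\ell=\ell_s$ and $\Gamma$ the whole top level, so that $J=k$. Put $\mathcal G_i=G_i\cdots G_1|0\rangle$ and $Y_i=e^{h_i}\cdots e^{h_1}$. Then
$$Y_i^\dagger\langle0|\mathcal G_i-Y_{i-1}^\dagger\langle0|\mathcal G_{i-1}=Y_{i-1}^\dagger\langle0|(e^{-h_i}G_i-1)\mathcal G_{i-1}.$$
Let $P_i$ project onto $|0\rangle$ for the bath registers in the support of $G_i$, and insert $P_i+(1-P_i)$ before $\mathcal G_{i-1}$. The $P_i$ term is $O(\eta^2)$ by (4).

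For the other term, $\|\langle0|(e^{-h_i}G_i-1)\|\le2\eta$. Moreover $\|(1-P_i)\mathcal G_{i-1}\|\le\mathrm{poly}(\ell)\eta$, because only $\mathrm{poly}(\ell)$ gates lie in the backward light cone of $P_i$. Summing over $i$,
$$\|Y_k^\dagger\langle0|\mathcal G-1\|\le k\,\mathrm{poly}(\ell)\,\eta^2 .$$

The decoder applies $T$ and then $Y_k^\dagger$, and outputs the fresh registers. Since $U$ acts only on the bath, $1-F\le k\,\mathrm{poly}(\ell)\eta^2$. Undoing the truncation costs $snf(\ell)$, which is $k$ times a negligible quantity. With (7) and $b^{sd}=n/k$, this proves Theorem 1(a). ∎

## Appendix C: The converse and MERA codes

### Proof of Theorem 1(b)

Truncate at $\ell=\ell_s$. The errors are negligible in $n$ because $\alpha<1$. Choose $J=k/\mathrm{poly}(\ell)$ top blocks with disjoint backward light cones. Let $\Sigma$ be the sum of the attaining operators $O_y$ over these blocks.

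Take two inputs that are products over the cones. One is built from the highest eigenvector for each block, and the other from the lowest. The two means of $\Sigma$ differ by at least $Jb^{s(d/2-\Delta-o(1))}$, and different blocks are uncorrelated.

Now consider $y,y'$ in one block, at a distance in $(4\ell b^\tau,4\ell b^{\tau+1}]$. Their light cones are disjoint up to level $\tau$. By Lemma 1(ii), their covariance is
$$O\big(\beta_{0,\tau}(y)\,\beta_{0,\tau}(y')\,\|O_y\|\,\|O_{y'}\|\big).$$
By Cauchy–Schwarz within level-$\tau$ blocks and (S), such pairs contribute at most $b^{\tau(d-2\Delta)+o(s)}$ per top block. Pairs within distance $4\ell$ contribute $\mathrm{poly}(\ell)$. Hence
$$\operatorname{Var}\Sigma\le J\,b^{o(s)}\max\{1,b^{s(d-2\Delta)}\}.$$

The environment of the erasure channel can measure the sum of $p^{-|\operatorname{supp}O_y|}O_y$ over those $y$ whose whole support was erased. This observable has the same mean as $\Sigma$. Its variance is larger by $O_p(J)$, since only overlapping supports give extra terms. The squared signal-to-noise ratio is therefore at least
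$$k\,n^{-o(1)}\min\{1,(n/k)^{1-2\Delta/d}\},$$
which diverges.

By Chebyshev's inequality the environment distinguishes the two inputs with vanishing error. This is incompatible with $F\to1$. Depolarizing noise is a degraded form of erasure, so it is uncorrectable too. ∎

If every $O_y$ is a multiple of the same single-site Pauli operator, the environment of flagged dephasing in that basis can make the same measurement.

### Proof of Theorem 2

Condition (Q) is immediate. Let $\bar\Phi_y$ be the product of the $t$ ascending maps along the path from $y$ to the top. Gelfand's formula for the positive map $M\mapsto\sum_a\bar\Phi_aM\bar\Phi_a^{T}$ gives
$$\sum_y\|\bar\Phi_y\|^2=b^{t(d-2\Delta+o(1))}.\tag{8}$$

Let $\sigma$ be the state on $B_y(w)$ for some fixed input. For $t\ge t_0$, regularity says that all outputs have the same support as $\sigma$. By compactness, the nonzero eigenvalues of $\sigma$ are bounded below uniformly. Comparing Choi matrices gives, with $\tau=\sigma\otimes\rho_R$ and $\zeta=O(\|\bar\Phi_y\|)$,
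$$(1-\zeta)\tau\le\rho_{B_y(w)R}\le(1+\zeta)\tau .$$
For $\zeta\le1$, write the middle state as $\tau^{1/2}(1+D)\tau^{1/2}$, where $\|D\|\le\zeta$ and $\operatorname{Tr}\tau D=0$. Its root fidelity with $\tau$ is at least $\operatorname{Tr}\tau\sqrt{1+D}\ge1-\zeta^2/2$. Thus $\beta(B_y(w))=O(\|\bar\Phi_y\|)$.

After increasing $w$ by a constant, the same bound holds with a bounded number of extra layers: a ball of radius $\ell$ ascends into a ball of radius $w$ in $O(\log\ell)$ layers. Data processing and (8) then give (S).

The operator spaces have fixed finite dimension. So (8) also provides an observable $O$ and a difference $\lambda$ of two states for which $v_y=\lambda(\bar\Phi_y(O))$ satisfies $\sum_yv_y^2\ge b^{t(d-2\Delta-o(1))}$. The operators $O_y=v_yO/\|v\|_2$, placed at $y$, attain $\Delta$. ∎

## Appendix D: The $\mathrm{Spin}(N)_1$ CFT code

Group the qubits into $L$ cells of $N$ qubits each, so that $\chi=2^N$. The Jordan–Wigner transformation gives $N$ Majorana chains,
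$$H_N=i\sum_{\mu=1}^N\sum_{x=0}^{2L-1}\gamma^\mu_x\gamma^\mu_{x+1},\qquad\gamma_{x+2L}^\mu=-P\gamma_x^\mu .$$
Qubit $\mu$ of cell $u$ carries $\gamma^\mu_{2u}$ and $\gamma^\mu_{2u+1}$. We suppress $\mu$ and write $\gamma(g)=\sum_xg(x)\gamma_x$. Then
$$[H_N,\gamma(e^{iqx})]=-4\sin q\;\gamma(e^{iqx}).$$
So the allowed frequencies in $(0,\pi)$, which we call *positive*, are annihilators.

### An exact quasi-local RG

We use a smooth filter bank with $b=3$, in the spirit of the wavelet circuits of [13]. Let $e_q=(1,e^{iq},e^{2iq})/\sqrt3$. Choose a smooth function $\vartheta:[0,\pi]\to[0,\pi/2]$ that equals $0$ on $[0,\pi/3]$ and $\pi/2$ on $[2\pi/3,\pi]$. For $0\le Q\le\pi$, define
$$\begin{aligned}v(Q)&=\cos\vartheta(Q)\,e_{Q/3}+\sin\vartheta(Q)\,e_{(Q+2\pi)/3},&v(-Q)&=\overline{v(Q)},\\ w(Q)&=-\sin\vartheta(Q)\,e_{Q/3}+\cos\vartheta(Q)\,e_{(Q+2\pi)/3},&w(-Q)&=e^{2i\vartheta(Q)}e_{(2\pi-Q)/3}.\end{aligned}$$
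Both functions are smooth and $2\pi$-periodic. The matrix $\mathcal M(Q)$ with columns
$$v(Q),\qquad\frac{w(Q)+\overline{w(-Q)}}{\sqrt2},\qquad\frac{w(Q)-\overline{w(-Q)}}{\sqrt2\,i}$$
is unitary and satisfies $\mathcal M(-Q)=\overline{\mathcal M(Q)}$. It is therefore the Bloch symbol of a real orthogonal map that commutes with translation by three Majorana sites.

Multiply $v$ by $\pm e^{i\nu Q}$, with $\nu$ an integer, so that $\det\mathcal M(0)=1$ and $\det\mathcal M$ has winding number zero. Then $\mathcal M(0)$ and $\mathcal M(\pi)$ lie in $SO(3)$. The group $SO(3)$ is connected, and the determinant detects $\pi_1U(3)$. So $\mathcal M$ is smoothly homotopic to the identity through symbols with the same reality property.

The generator of this homotopy is a quadratic Majorana Hamiltonian whose coefficients decay faster than any power. Write each term as the Pauli string along the arc joining its endpoints. This defines a quasi-local spin Hamiltonian, and it reproduces the correct boundary condition in both parity sectors.

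A layer acts in two steps. First it applies an even permutation of the Majoranas within each block of three cells. This puts the data at $x\equiv0$ and the ancilla pairs at $x\equiv1,2\pmod3$. Then it applies the unit-time evolution above. The ancillas have $Z=+1$, so parity is preserved, and their annihilators are mapped to $w$.

To check (Q), we follow Osborne's decomposition [14]. We use the following Lieb–Robinson bound [15]. For interactions decaying faster than any power, an operator on $S$ evolved for at most unit time is within $|S|f_0(a)\|O\|$ of an operator supported within distance $a$ of $S$. Here $f_0$ also decays faster than any power.

Cut the ring into arcs of length between $\ell/4$ and $\ell/2$, and pass to the interaction picture of the terms inside the arcs. By this bound, the remaining generator is a sum of operators within $\ell/16$ of the cuts, plus a remainder. The terms of the remainder that touch any given site have superpolynomially small total norm. Dropping the remainder gives a unitary of range $\ell$, and Duhamel's formula gives (Q).

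The column $v$ maps positive frequencies to positive frequencies, and $w$ contains only positive frequencies. Hence, after $t$ layers, the ancilla annihilators are exactly the positive-frequency vectors orthogonal to the top modes.

Put $r=3^t$. The top modes include all frequencies within $\pi/(3r)$ of $0$ or $\pi$, and they involve none beyond $2\pi/(3r)$. Therefore
$$\mathcal C_{\pi/(3r)}\subseteq\operatorname{im}W_{m,m+t}\subseteq\mathcal C_{2\pi/(3r)}.\tag{9}$$

### Leakage from an interval

Fix a small $\varepsilon>0$. We show that an interval $A$ of $O(r^\varepsilon)$ cells satisfies
$$\beta_{m,m+t}(A)\le C_\varepsilon\,r^{-\Delta_N+O(\varepsilon)}.\tag{10}$$
This implies (S), because for longer intervals the factor $\ell^C$ makes the bound trivial.

Replacing $t$ by $t-\lceil\varepsilon t\rceil$ only enlarges the code. So we may assume that the top level has at least $r^\varepsilon$ sites. Let $L$ now denote the number of level-$m$ cells. By (9), it suffices to treat $\mathcal C_\Lambda$ with $\Lambda=2\pi/(3r)$. This code is translation invariant, so we place $A$ at the start of the Jordan–Wigner string.

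Put $\lambda=r^{2\varepsilon}$ and $\omega_0=r^{-3\varepsilon}$. Choose a Schwartz function $\phi_0$ whose Fourier transform is supported in $(1,2)$ and for which $\phi_0(u)=1+O(|u|^{10/\varepsilon})$. This imposes finitely many moment conditions on the Fourier transform. Let $\phi$ be the periodization of $\phi_0(x/\lambda)$ on the ring.

Suppose $g=g_0+g_\pi$ has frequencies within $\omega\le\omega_0$ of $0$ and $\pi$, where $\omega\ge\Lambda$. Define $\mathcal Eg=\phi g_0+\bar\phi g_\pi$. This map has three properties.

1. The frequencies of $\mathcal Eg$ are positive and at distance of order $1/\lambda$ from $0$ or $\pi$. So $\gamma(\mathcal Eg)$ annihilates the code.
2. On $A$, $\mathcal Eg=g+O(r^{-10})\|g\|$.
3. On such $g$, the Hilbert–Schmidt norm of $\mathcal E$ is $O(\sqrt{\lambda\omega})$.

Let $P_A$ be the parity of $A$. For a code state, put $\rho^e_{AR}=(\rho_{AR}+P_A\rho_{AR}P_A)/2$. This is its restriction to the even operators on $A$. We first compare $\rho^e_{AR}$ with a product state, and then compare $\rho_{AR}$ with $\rho^e_{AR}$.

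### Even operators

Fix a parity sector. Split the real single-particle space into low modes, within $\Lambda$ of $0$ or $\pi$, and high modes. In every code state the high modes are in the same pure state.

By the singular value decomposition, the modes of $A$ have an orthonormal basis
$$a_i=\cos\theta_i\,u_i+\sin\theta_i\,l_i,$$
with orthonormal high modes $u_i$ and low modes $l_i$. Low modes have amplitude $O(r^{-1/2})$ on each site, so $\theta_i\le r^{-1/2+O(\varepsilon)}$. The unitary $G=\exp[\frac12\sum_i\theta_i\gamma(l_i)\gamma(u_i)]$ satisfies $G\gamma(u_i)G^\dagger=\gamma(a_i)$. So the state of $A$ in $\psi$ equals the state of the modes $\{u_i\}$ in $G^\dagger\psi$.

The restriction of $l_i$ to $A$ is $\sin\theta_i\,a_i$. By properties 1–3,
$$\mathcal El_i=\tan\theta_i\,u_i+g_i+O(r^{-5}),$$
where $g_i$ is a complex high mode orthogonal to all $u_j$, with $\|g_i\|\le r^{-1/2+O(\varepsilon)}$. Since $\gamma(\mathcal El_i)\psi=0$, expanding $G^\dagger$ gives
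$$G^\dagger\psi=\psi+\mathsf B\psi+O(r^{-1+O(\varepsilon)}),\qquad\mathsf B=\tfrac12\sum_i\gamma(l_i)\gamma(g_i).$$

Let $\Pi_{\rm hi}$ project onto the value that the parity of the high modes takes on the code. The operator $\mathsf B$ flips this parity. Hence the anti-Hermitian operator $\mathsf B'=\mathsf B\Pi_{\rm hi}-\Pi_{\rm hi}\mathsf B^\dagger$ obeys $\mathsf B'\psi=\mathsf B\psi$, and
$$G^\dagger\psi=e^{\mathsf B'}\psi+O(r^{-1+O(\varepsilon)}).$$

The unitary $e^{\mathsf B'}$ commutes with every even product of the $\gamma(u_i)$. In $\psi$, these products are uncorrelated with $R$ and have fixed expectation values. So $\rho^e_{AR}$ is within Bures distance $r^{-1+O(\varepsilon)}$ of $\sigma^P\otimes\rho_R$, where $\sigma^P$ depends only on the sector.

To compare the two sectors, encode the top state $|0\cdots0\rangle$ and the same state with one qubit flipped far from $A$. These inputs have opposite parity. By (Q) with $\ell=r^\varepsilon/10$, their reduced states on $A$ differ by $O(r^{-10})$. Hence $d_B(\sigma^+,\sigma^-)\le r^{-1+O(\varepsilon)}$.

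Even operators do not connect the sectors. Joint concavity of the fidelity therefore gives, for all code states,
$$d_B(\rho^e_{AR},\sigma^+\otimes\rho_R)\le r^{-1+O(\varepsilon)}.\tag{11}$$

### Odd operators

An odd operator changes the fermionic boundary condition, and we detect this change.

Let $\mathsf F_P$ be spanned by the positive plane waves allowed in sector $P$ whose distance from $\{0,\pi\}$ lies in $(\Lambda,\omega_0]$. Put $\mathsf K_P=(1-\mathcal E)\mathsf F_P$. Both spaces consist of annihilators of the code in sector $P$. Let $\Pi'_P$ and $\Pi_P$ be the Fock space projectors onto the common kernels of $\gamma(\mathsf F_P)$ and $\gamma(\mathsf K_P)$, respectively.

The space $\mathsf K_P$ has an orthonormal basis in which at most $2N|A|$ vectors are nonzero on $A$. By property 2, these restrictions are tiny. So $\|[\Pi_P,u]\|=O(r^{-5})$ for every Pauli string $u$ on $A$.

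We claim that
$$\|\Pi_{-P}\Pi'_P\|\le r^{-N/8+O(\varepsilon)}.\tag{12}$$
Let $B$ be the matrix of pairings $\sum_xg(x)g'(x)$ between orthonormal bases of $\mathsf K_{-P}$ and $\mathsf F_P$. Let $s_i$ be its singular values.

Take two copies of the Majoranas and combine them into complex fermions. The doubled projector $\Pi_{-P}$ forces the modes $\overline{\mathsf K}_{-P}$ to be empty. The doubled projector $\Pi'_P$ forces the modes $\mathsf F_P$ to be filled. The principal angles between these two spaces have cosines $s_i$. In each principal plane, the product of the "empty" and "filled" projectors has norm $\sqrt{1-s_i^2}$. The doubled product has norm $\|\Pi_{-P}\Pi'_P\|^2$, so
$$\|\Pi_{-P}\Pi'_P\|\le\det(1-B^\dagger B)^{1/4}.\tag{13}$$

We estimate the determinant by a trace expansion, as in work on the orthogonality catastrophe [16]. Normalized plane waves with opposite boundary conditions have pairing
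$$\frac{i\,e^{-i(q+q')/2}}{2L\sin[(q+q')/2]} .$$
The entries that connect frequencies near $0$ to frequencies near $\pi$ have Hilbert–Schmidt norm $O(\omega_0)$. By property 3, the factor $1-\mathcal E$ and the orthonormalization change $B$ by $O(r^{-\varepsilon/2})$ in this norm.

Up to these corrections and to row and column phases, $B$ consists of $2N$ blocks with positive entries at least $1/[L(\omega+\omega')]$. Here $\omega,\omega'\in(\Lambda,\omega_0]$ lie on grids of spacing $\pi/L$. The blocks have squared Hilbert–Schmidt norm $O(\log r)$. So the corrections change each $\operatorname{Tr}(B^\dagger B)^j$ by $o(1)$.

The lower bound on the entries decreases in each variable, so sums dominate integrals. With $\omega_{2j+1}=\omega_1$,
$$\operatorname{Tr}(B^\dagger B)^j\ge2N\int_{[\Lambda+\pi/L,\;\omega_0]^{2j}}\prod_{i=1}^{2j}\frac{d\omega_i}{\pi(\omega_i+\omega_{i+1})}-o(1).$$
In the variable $u=\log\omega$ the kernel becomes $[2\pi\cosh((u-u')/2)]^{-1}$. This kernel decays exponentially and has Fourier transform $\operatorname{sech}\pi\xi$. The interval has length $\mathsf T=(1-3\varepsilon)\log r-O(1)$. So the integral equals
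$$\frac{\mathsf T}{2\pi}\int\operatorname{sech}^{2j}(\pi\xi)\,d\xi-O_j(1).$$

Finally,
$$\sum_{j\ge1}\frac1{2\pi j}\int\operatorname{sech}^{2j}(\pi\xi)\,d\xi=-\frac1{2\pi}\int\log\tanh^2(\pi\xi)\,d\xi=\frac14 .$$
All terms of $-\log\det(1-B^\dagger B)=\sum_j\operatorname{Tr}(B^\dagger B)^j/j$ are nonnegative. Keeping sufficiently many gives $-\log\det\ge2N(\frac14-\varepsilon)\mathsf T-O(1)$. With (13), this proves (12).

Let $\mathsf S$ be the reflection that equals $2\Pi_P-1$ in sector $P$. Let $\Psi$ be a code state with its reference, and let $u$ be a Pauli string on $A$. By the commutator bound and (12), measuring $\mathsf S$ on $u\Psi$ returns the parity of $u$ except with probability $\zeta\le r^{-2\Delta_N+O(\varepsilon)}$.

The average $\tilde P=\mathbb E_u\,u^\dagger P_A\mathsf Su$ is a contraction that acts outside $A$. It satisfies $\langle\Psi|P_A\tilde P|\Psi\rangle\ge1-2\zeta$. By Uhlmann's theorem, $\rho_{AR}$ and $P_A\rho_{AR}P_A$ have root fidelity at least $1-2\zeta$. Concavity then gives $d_B(\rho_{AR},\rho^e_{AR})\le\sqrt{2\zeta}$. Together with (11), this proves (10).

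### Attainment of $\Delta_N$

In the ground state, for odd $y-x$,
$$\langle-i\gamma_x\gamma_y\rangle=\frac1{L\sin[\pi(y-x)/2L]},$$
and this correlation vanishes for even $y-x\ne0$. For $1\le u\le L/2$, Wick's theorem gives
$$\langle Z_jZ_{j+Nu}\rangle-\langle Z_j\rangle^2\ge(\pi u)^{-2}.$$

The string in $X_jX_{j+Nu}$ factorizes over the $N$ chains. By translation invariance of the Majoranas, each factor equals the Ising correlation $g(u)$. As in [17], this is a Cauchy determinant:
$$g(u)=\Big(L\sin\frac\pi{2L}\Big)^{-u}\prod_{j=1}^{u-1}\Big(1-\frac{\sin^2(\pi/2L)}{\sin^2(\pi j/L)}\Big)^{j-u}.$$
Using $\sin(2jx)\le2j\sin x$ and Wallis's product,
$$g(u)\ge\prod_{j\ge1}\Big(1-\frac1{4j^2}\Big)^{\min(j,u)}\ge c_0u^{-1/4}.$$
So $X$ for $N\le8$, and $Z$ for $N\ge8$, has connected correlation at least $c_1u^{-2\Delta_N}$. Here $c_0$ and $c_1$ are positive constants.

Put $r=3^s$. Let $O_y$ be $r^{-1/2}$ times this operator on the first qubit of cell $y$. Let $\Sigma$ be the sum of the $O_y$ over a top block, and let $\Sigma'$ be its translate by $10\ell_s$ blocks. Their ground-state covariance is at least $c_1r(11\ell_sr)^{-2\Delta_N}$.

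The ground state lies in the code, and the two truncated light cones are disjoint. So, up to a negligible error, the covariance is at most the product of the spectral widths of $W^\dagger\Sigma W$ and $W^\dagger\Sigma'W$. These widths are equal by translation invariance. Each is therefore at least $r^{1/2-\Delta_N-o(1)}$, and $\Delta_N$ is attained.

### Proof of Theorem 3

By (9), $\mathcal C_\Lambda$ lies inside an RG code with $O(k)$ top sites. When $k$ is large it also contains one with $\Omega(k)$ top sites. Parts (a) and (b) now follow from Theorem 1 and the remark on flagged dephasing in Appendix C.

For (c) we may assume $N<8$. Adjoin $8-N$ Majorana chains in an even-parity ground state with the same boundary condition. Such a state exists in both sectors: the antiperiodic vacuum is even, and the periodic chains have zero modes. This defines a parity-preserving isometry $\mathcal I$ into the chain $H_8$, which maps $\mathcal C_\Lambda$ into the corresponding code.

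An even operator on an arc of cells is a polynomial in Majorana bilinears along that arc. The same polynomial is supported on the same cells of the larger chain, and $\mathcal I$ intertwines the two operators. This assignment is a $*$-homomorphism of the even algebra of the arc, so it does not increase diamond distances.

The given noise therefore becomes a local noise of no greater strength on $H_8$. Applying $\mathcal I$ and then the decoder from (a) proves (c). ∎

## References

[1] S. Sang, T. H. Hsieh and Y. Zou, *Approximate quantum error correcting codes from conformal field theory*, arXiv:2406.09555.

[2] I. H. Kim and M. J. Kastoryano, *Entanglement renormalization, quantum error correction, and bulk causality*, arXiv:1701.00050.

[3] K. Furuya, N. Lashkari and M. Moosa, *Renormalization group and approximate error correction*, arXiv:2112.05099.

[4] J. Yi, W. Ye, D. Gottesman and Z.-W. Liu, *Complexity and order in approximate quantum error-correcting codes*, arXiv:2310.04710.

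[5] Y. Song, Z. Liu, Z. Wang, J. Y. Lee and B. Shi, *Approximate quantum error correction at chiral topological edges*, arXiv:2608.06258.

[6] Y. Liu and Y. Zou, *Polynomial-time certification of fidelity for many-body mixed states and mixed-state universality classes*, arXiv:2601.13333.

[7] H. Kesten and B. P. Stigum, Ann. Math. Statist. **37**, 1463 (1966); S. Janson and E. Mossel, Ann. Probab. **32**, 2630 (2004).

[8] D. Aharonov and M. Ben-Or, SIAM J. Comput. **38**, 1207 (2008); P. Aliferis, D. Gottesman and J. Preskill, Quantum Inf. Comput. **6**, 97 (2006).

[9] D. Kretschmann, D. Schlingemann and R. F. Werner, IEEE Trans. Inf. Theory **54**, 1708 (2008); C. Bény and O. Oreshkov, Phys. Rev. Lett. **104**, 120501 (2010).

[10] S. T. Flammia, J. Haah, M. J. Kastoryano and I. H. Kim, Quantum **1**, 4 (2017).

[11] G. Vidal, Phys. Rev. Lett. **99**, 220405 (2007). For quasi-local layers, see B. Swingle and J. McGreevy, Phys. Rev. B **93**, 045127 (2016).

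[12] V. Lahtinen and E. Ardonne, *Realizing all $so(N)_1$ quantum criticalities in symmetry protected cluster models*, arXiv:1504.07044.

[13] G. Evenbly and S. R. White, arXiv:1602.01166; J. Haegeman, B. Swingle, M. Walter, J. Cotler, G. Evenbly and V. B. Scholz, arXiv:1707.06243.

[14] T. J. Osborne, Phys. Rev. Lett. **97**, 157202 (2006).

[15] B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. **60**, 061101 (2019).

[16] M. Gebert, H. Küttler, P. Müller and P. Otte, J. Spectr. Theory **6**, 643 (2016).

[17] P. Pfeuty, Ann. Phys. **57**, 79 (1970).
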